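\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}

\title[Sharp asymptotics for the block masses of the $\Lambda$-coalescent]{The fixation line and the block masses of the $\Lambda$-coalescent: sharp moment asymptotics and two-sided large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_k(t)$, $k\ge2$, be the mass of the $k$-th largest block of a $\Lambda$-coalescent. We find the exponential decay rate of $\E[W_k(t)^\eta]$ for all $k$, all $\eta>0$ and all $\Lambda$, with or without dust. This answers a question of V\'echambre. We then go beyond the logarithmic scale. The moment is equivalent to a constant times an exponential, with an extra factor $t$ at the critical exponent, unless the dust governs the decay and an $x\log x$ condition fails. In that case we identify an unbounded second order term. We also treat negative moments, for which a new cutoff appears, and obtain a two-sided large deviation principle for $\log(W_k(t))/t$ when $\Lambda$ has dust and power-like tails. The main tool is an exact identity for the generator of the fixation line.
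\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite non-zero measure on $[0,1]$. The $\Lambda$-coalescent $(\Pi_t)_{t\ge0}$ of Pitman \cite{Pit} and Sagitov \cite{Sag} starts from the partition of $\mathbb N=\{1,2,\dots\}$ into singletons and evolves by merging blocks. Its law is specified through its restrictions $\Pi^n_t$ to $\{1,\dots,n\}$: when $p$ blocks are present, each collection of $j\ge2$ of them fuses at rate
\[
\lambda_{p,j}:=\int_{[0,1]}r^{j-2}(1-r)^{p-j}\,\Lambda(dr).
\]
We refer to \cite{Ber} for the general theory.

Each block has an asymptotic frequency, called its \emph{mass}, and the singletons form the \emph{dust}. We write $W_1(t)\ge W_2(t)\ge\cdots$ for the ranked masses and, for $k\ge2$,
\[
R_k(t):=1-W_1(t)-\dots-W_{k-1}(t)\ \ge\ W_k(t).
\]
These two quantities tend to $0$ as $t\to\infty$, and we ask how fast.

The closest earlier work is by V\'echambre \cite{V1}, who considered coalescents with dust. Let $\phi$ be the Laplace exponent attached to the dust, and $\lambda_k$ the total merger rate of $k$ blocks. Theorem 1.4 of \cite{V1} shows that
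\begin{equation}\label{known}
\frac1t\log\E[W_k(t)^\eta]\longrightarrow-(\phi(\eta)\wedge\lambda_k)
\end{equation}
if $0\le\eta\le1$, or if $\eta>1$ and $\lambda_k<\phi(1)$, and gives the corresponding result for $R_2$. The case $\eta>1$, $\lambda_k\ge\phi(1)$, which concerns all but finitely many $k$, is left open there. (A remark in \cite{V1} states the formula for every $R_k$ without this restriction, but the upper bound it invokes, \cite[Prop.~3.3]{V1}, is proved only for $\eta\le1$.) Under a condition on $\Lambda$ near $1$, the same paper obtains a large deviation principle (LDP) for $R_2$ and, when $\lambda_k<\phi(1)$, a one-sided weak LDP for $W_k$. Coalescents without dust are not treated, apart from a computation for the Bolthausen--Sznitman coalescent.

We prove \eqref{known} for all $k\geq 2$, all $\eta>0$ and all $\Lambda$, and we replace it by an asymptotic equivalent. Such an equivalent has a purely exponential form, up to a factor $t$ at $\phi(\eta)=\lambda_k$, exactly when $\phi(\eta)>\lambda_k$ or $\int r^{-1}\log(1/r)\Lambda(dr)<\infty$. For $\eta<0$ we show that \eqref{known} holds as soon as the moment is finite. Finiteness may fail earlier for $W_k$ than for the dust mass, because one huge merger just before time $t$ can sweep away the visible blocks before the dust has time to replace them. This produces a second affine piece in the rate function of $W_k$.

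The method differs from that of \cite{V1}, where concavity of $x\mapsto x^\eta$ is needed. We compare $1/R_k(t)$ with the number of individuals that must be sampled to meet $k$ blocks. This number has the law of an increasing Markov chain, the fixation line, whose generator acts explicitly on ratios of Gamma functions. This gives upper bounds with no loss in the exponent. Monotonicity and superadditivity properties of the masses then turn the bounds into limits.

\subsection{Related models and perspectives}\

\textit{The fixation line.} This chain goes back to \cite{PW} for Kingman's coalescent. For general $\Lambda$ it appears in \cite{Lab} and was studied systematically by H\'enard \cite{Hen}. See \cite{GM,MV} for its duality with the number of blocks and for scaling limits from a large initial state.

\textit{Absorption times.} The $x\log x$ condition \eqref{L} below is known from the study of the absorption time of $\Pi^n$ \cite{GIM,KW} and of Eves in Fleming--Viot and branching processes \cite{Lab,DL}. Our function $g$ is the drift that Kersting, Schweinsberg and Wakolbinger \cite{KSW,KW} add to a subordinator to approximate the logarithm of the number of blocks. Large deviations of the absorption time of Beta-coalescents are obtained in \cite{V2} from Laplace transforms of integral functionals. A functional of this type, for the fixation line, appears in Proposition \ref{FK}.

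\textit{What is not settled here.} When \eqref{L} fails we determine the correction factor only on the logarithmic scale. The finiteness threshold for negative moments is determined when $\Lambda$ has an index at $0$, except if this index is $0$ and $\theta=\infty$ (see below for the notation). We do not decide finiteness at the threshold itself. The two-sided LDP for $W_k$ requires a positive index.

\subsection{Assumptions and notations}

Our only standing assumption is $\Lambda(\{1\})=0$. It is harmless, since an atom at $1$ multiplies the positive moments of $W_k(t)$ and $R_k(t)$ by $e^{-t\Lambda(\{1\})}$. We put $\nu(dr):=r^{-2}\Lambda(dr)$ on $(0,1)$ and $\lambda_k:=\sum_{j=2}^k\binom kj\lambda_{k,j}$. The sequence $(\lambda_k)$ is strictly increasing, because $\lambda_{k+1}-\lambda_k=k\lambda_{k+1,2}$. By \cite{Pit}, there is dust if and only if
\begin{equation}\label{D}\tag{D}
\Lambda(\{0\})=0\quad\text{and}\quad\int r\,\nu(dr)<\infty .
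\end{equation}
In that case we define, for $\eta\in\R$,
\[
\phi(\eta):=\int\big(1-(1-r)^\eta\big)\nu(dr)\in[-\infty,\infty),\qquad\theta:=\sup\{p\ge0:\phi(-p)>-\infty\}.
\]
The function $\phi$ is smooth, increasing and strictly concave on $(-\theta,\infty)$. We set $\mu:=\phi'(0+)\in(0,\infty]$. If \eqref{D} fails, we set $\phi(\eta):=+\infty$ for $\eta>0$ and $\phi(\eta):=-\infty$ for $\eta<0$.

The remaining notations assume \eqref{D}. For $y,t\ge0$ and $v>0$ let
\[
g(y):=e^{-y}\phi(e^y),\qquad G_v(t):=\int_0^tg(vs)\,ds .
\]
The function $g$ decreases to $0$, so $G_v(t)=o(t)$. For $u\ge1$, the quantity $1-(1-r)^u$ is within constant factors of $1\wedge ur$, and $\int_1^\infty(1\wedge ur)u^{-2}du=r+r\log(1/r)$. Hence $G_v$ is bounded if and only if
\begin{equation}\label{L}\tag{L}
\int r\log(1/r)\,\nu(dr)<\infty .
\end{equation}
Let $0\le\underline\alpha\le\overline\alpha\le1$ be the lower and upper limits of $\log\nu([x,1))/\log(1/x)$ as $x\downarrow0$. If they agree, we call their common value the \emph{index} of $\Lambda$. Finally, for $\alpha\in[0,1]$ with $(\alpha,\theta)\ne(0,\infty)$, let
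\[
\Theta(\alpha):=\min\{\theta,\ \alpha(\theta+1-\alpha)\}.
\]
We have $\Theta(\alpha)<\theta$ if and only if $\theta<\infty$ and $\alpha<\theta\wedge1$.

The letters $c,C$ denote constants in $(0,\infty)$ that do not depend on time and may change from line to line.

\subsection{Main results and applications}

We begin with the exponential rate.

\begin{theo}[Decay rate of all moments]\label{rate}
For every $\Lambda$, every $k\ge2$ and every real $\eta\ne0$,
\[
\frac1t\log\E[R_k(t)^\eta]\underset{t\to\infty}{\longrightarrow}-(\phi(\eta)\wedge\lambda_k).
\]
The same holds for $W_k$ if $\eta>0$. It also holds for $W_k$ if $\eta<0$, unless $\E[W_k(t)^\eta]=\infty$ for all $t$.
\end{theo}

For $\eta>0$ this is a consequence of our main theorem.

\begin{theo}[Sharp asymptotics]\label{sharp}
Let $k\ge2$ and $\eta>0$, and let $X$ be $W_k$ or $R_k$. Put $\iota:=1$ if $\phi(\eta)=\lambda_k$ and $\iota:=0$ otherwise. As $t\to\infty$, the following hold.
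\begin{enumerate}[(i)]
\item If $\phi(\eta)>\lambda_k$, in particular if there is no dust, then $\E[X(t)^\eta]\sim Ce^{-\lambda_kt}$.
\item If $\phi(\eta)\le\lambda_k$ and \eqref{L} holds, then $\E[X(t)^\eta]\sim C\,t^{\iota}e^{-\phi(\eta)t}$.
\item If $\phi(\eta)\le\lambda_k$ and \eqref{L} fails, then $G_{\phi'(\eta)}(t)\to\infty$ and
\[
\E[X(t)^\eta]=t^\iota\exp\big(-\phi(\eta)t+(1+o(1))\,\eta\,G_{\phi'(\eta)}(t)\big).
\]
\end{enumerate}
In (i), and in (ii) when $\iota=1$, the constant $C\in(0,\infty)$ is the same for $W_k$ and $R_k$.
\end{theo}

\begin{ex}
Let $\Lambda(dr)=(\log(e/r))^{-1-\gamma}dr$ with $0<\gamma<1$, a family considered in \cite{KW}. Then \eqref{D} holds, \eqref{L} fails and $g(y)\sim y^{-\gamma}/\gamma$. The correction in (iii) is a stretched exponential, since $G_v(t)\sim v^{-\gamma}t^{1-\gamma}/(\gamma(1-\gamma))$.
\end{ex}

The next result locates the exception in Theorem \ref{rate}.

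\begin{theo}[Negative moments]\label{neg}
Assume \eqref{D}, and let $k\ge2$ and $p>0$.
\begin{enumerate}[(i)]
\item If $\underline\alpha>0$ and $p<\Theta(\underline\alpha)$, then $\E[W_k(t)^{-p}]<\infty$ for all $t>0$.
\item If $\theta<\infty$ and $p>\Theta(\overline\alpha)$, then $\E[W_k(t)^{-p}]=\infty$ for all $t>0$.
\item If \eqref{L} holds and $p<\theta$, then $\E[X(t)^{-p}]\sim Ce^{-\phi(-p)t}$ for $X=R_k$. The same holds for $X=W_k$ provided this moment is finite for some $t$.
\end{enumerate}
\end{theo}

We turn to large deviations, under \eqref{D}. As in \cite{V1}, let
\[
\J(x):=\sup_{\eta\in\R}\{\phi(\eta)-\eta x\},\qquad\J_k(x):=\sup_{\eta\in\R}\{\phi(\eta)\wedge\lambda_k-\eta x\}.
\]
Since $\lambda_k=\int(1-(1-r)^{k-1}(1+(k-1)r))\nu(dr)<\phi(k-1)$, there is a unique $\gamma_k>0$ with $\phi(\gamma_k)=\lambda_k$. Put $x_k:=\phi'(\gamma_k)<\mu$. Then $\J_k=\infty$ on $(-\infty,0)$, $\J_k(x)=\lambda_k-\gamma_kx$ on $[0,x_k]$, and $\J_k=\J$ on $[x_k,\infty)$. All our LDPs are on $\R$, with speed $t$.

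\begin{theo}[Large deviations]\label{ldp}
Assume \eqref{D} and let $k\ge2$.
\begin{enumerate}[(i)]
\item The family $-\log(R_k(t))/t$ satisfies the LDP with rate function $\J_k$. The family $-\log(W_k(t))/t$ satisfies the corresponding lower bound for all open sets, and the upper bound for all closed subsets of $(-\infty,\mu]$.
\item Suppose that $\Lambda$ has an index $\alpha>0$ and that $\Theta(\alpha)=\theta$. Then $-\log(W_k(t))/t$ satisfies the full LDP with rate function $\J_k$.
\item Suppose that $\Lambda$ has an index $\alpha>0$, that $\theta_*:=\Theta(\alpha)<\theta$, and that $\Lambda((1-h,1))=h^{\theta+o(1)}$ as $h\downarrow0$. Put $x_*:=\phi'(-\theta_*)$. Then $-\log(W_k(t))/t$ satisfies the full LDP with rate function
\[
\I_k(x):=\begin{cases}\J_k(x),&x\le x_*,\\ \J(x_*)+\theta_*(x-x_*),&x>x_*.\end{cases}
\]
\end{enumerate}
\end{theo}

\begin{ex}[Beta-coalescent]
Let $\Lambda(dr)=r^{a-1}(1-r)^{b-1}dr$. If $a\le1$ there is no dust and Theorem \ref{sharp}(i) applies for all $\eta>0$. If $a>1$, then \eqref{D} and \eqref{L} hold, $\theta=b$, and the index is $(2-a)_+$. For $a\ge2$, all negative moments of $W_k(t)$ are infinite. For $1<a<2$ the threshold is
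\[
\min\{b,\ (2-a)(a+b-1)\},
\]
and every $W_k$, $k\ge2$, satisfies a two-sided LDP. The second affine piece is present exactly when $a+b>2$.
\end{ex}

Section \ref{frame} sets up the framework and links the masses to the fixation line. Section \ref{long} proves the long time results, taking for granted the estimates on the lower tail of $W_k(t)$, which are proved in Section \ref{tail}. Appendix \ref{app} recalls how the law of the fixation line is obtained.

\section{The fixation line framework}\label{frame}

\subsection{Paintbox, coagulation and Poisson construction}

Let $(\F_t)$ be the filtration of the model. We use two standard facts \cite[Ch.~2 and 4]{Ber}.

\begin{enumerate}
\item[(P)] Given its ranked masses, $\Pi_t$ is a paintbox. The integers independently receive colour $j$ with probability $W_j(t)$, and no colour with the remaining probability. The blocks are the colour classes and the uncoloured singletons.
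\item[(C)] Choose a finite or infinite sequence of distinct blocks of $\Pi_s$ in an $\F_s$-measurable way. The partition that $\Pi_{s+t}$ induces on their indices is a $\Lambda$-coalescent $(\Pi'_t)_{t\geq 0}$, or a restriction of one, independent of $\F_s$.
\end{enumerate}
For $t>0$, the partition $\Pi^{2k}_t$ consists of $k$ pairs with positive probability. So (P) gives $\PP(W_k(t)>0)>0$.

Under \eqref{D} we use the following form of the Poisson construction of \cite{Pit}. Let $N$ be a Poisson measure on $(0,\infty)\times(0,1)$ with intensity $ds\otimes\nu(dr)$. Each atom $(s,r)$ marks each integer independently with probability $r$. At time $s$, the blocks whose least element is marked merge. The $\sigma$-field $\F_t$ is generated by the atoms and marks up to time $t$. The process
\[
S_t:=-\sum_{(s,r)\in N,\ s\le t}\log(1-r)
\]
is a subordinator with $\E[e^{-\eta S_t}]=e^{-t\phi(\eta)}$.

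Let $\mathcal P_s$ be the set of integers that are marked for the first time at time $s$. We call it a \emph{piece}. By the law of large numbers given $N$, it has frequency $m_s:=re^{-S_{s-}}$, and the integers not yet marked at time $t$ have frequency $e^{-S_t}$. The latter are the singletons of $\Pi_t$, so $R_k(t)\ge e^{-S_t}$. Every other block is a union of pieces. Since $e^{-S_t}+\sum_{s\le t}m_s=1$, the mass of such a block is the sum of the $m_s$ over its pieces. This is a version of the Poisson representation in \cite[Thm.~2.8]{V1}.

We also need the usual exponential change of measure. For $\rho\in(0,1]$ let
\[
\psi_\rho(\eta):=\int\big(1-(1-r)^\eta\1_{r\le\rho}\big)\nu(dr),
\]
so that $\psi_1=\phi$. If $\psi_\rho$ is finite near $\eta$, the density
\begin{equation}\label{tilt}
\exp\big(-\eta S_t+t\psi_\rho(\eta)\big)\,\1_{N((0,t]\times(\rho,1))=0}
\end{equation}
on $\F_t$ replaces $\nu$ by $(1-r)^\eta\1_{r\le\rho}\,\nu(dr)$. The new coalescent satisfies \eqref{D}, and its parameter $\mu$ equals $\psi_\rho'(\eta)$.

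\subsection{From block masses to the fixation line}

Let $\Lambda$ be general again. For $m\ge1$ put
\[
T_m(t):=\sup\{n:\Pi^n_t\text{ has at most }m\text{ blocks}\}\in\{m,m+1,\dots\}\cup\{\infty\}.
\]
The \emph{fixation line} $(Z_t)$ is the Markov chain that jumps from $n$ to $n+j$, $j\ge1$, at rate
\[
q_{n,n+j}:=\binom{n+j}{j+1}\int_{[0,1)}r^{j-1}(1-r)^n\,\Lambda(dr),
\]
and equals $\infty$ after a possible explosion. We write $\PP_n$ for its law when $Z_0=n$. The next statement is known \cite{Hen,GM}; see Appendix \ref{app}.

\begin{prop}\label{dual}
The total jump rate of $Z$ from $n$ is $\lambda_{n+1}$, and $T_m(t)$ has the law of $Z_t$ under $\PP_m$.
\end{prop}

Under \eqref{D} there are always infinitely many blocks, so $Z$ does not explode. When $\eta$ is fixed we write
\[
z_n(t):=\E_n[Z_t^{-\eta}].
\]
Since $T_n(t)$ increases with $n$, $z_n(t)$ is non-increasing in $n$ if $\eta>0$ and non-decreasing in $n$ if $\eta<0$.

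\begin{lemma}\label{compare}
Let $k\ge2$. If $\eta>0$ and $m>k-2+\eta$, then
\[
c\,z_m(t)\le\E[R_k(t)^\eta]\le C\,z_{k-1}(t).
\]
If $\eta<0$, then $\E[R_k(t)^\eta]\ge c\,z_{k-1}(t)$.
\end{lemma}

\begin{proof}
We condition on the masses, use (P), and drop $t$ from the notation. If $R_k=0$, then $T_m=\infty$ for $m\ge k-1$, and the conditional versions of the inequalities are trivial. Suppose that $R_k>0$.

Reveal the integers one by one. While at most $k-1$ blocks have been seen, the next integer opens a new block with probability at least $R_k$. So $T_{k-1}$ is stochastically dominated by a sum of $k-1$ independent geometric variables of parameter $R_k$. Hence $R_kT_{k-1}$ is dominated by $\sum_{i=1}^{k-1}(1+\mathbf e_i)$, where the $\mathbf e_i$ are independent standard exponential variables. The conditional mean of $(R_kT_{k-1})^{-\eta}$ is therefore at least $c$ if $\eta>0$, and at most $C$ if $\eta<0$. This gives the two inequalities involving $z_{k-1}$.

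Let $d:=m-k+2>\eta$. If $T_m<n$, then at least $d$ of the first $n$ integers lie outside the $k-1$ largest blocks. This has conditional probability at most $(nR_k)^d$. As $T_m\ge1$, the conditional probability of $\{R_kT_m\le y\}$ is at most $(2y)^d$ for all $y>0$. So the conditional mean of $(R_kT_m)^{-\eta}$ is at most $C$.
\end{proof}

\subsection{An exact identity for the generator}

For a real $\eta\ne0$ and an integer $n>\eta$, $n\geq 1$, let
\[
u_\eta(n):=\frac{\Gamma(n+1-\eta)}{\Gamma(n+1)}.
\]
This function is monotone in $n$ and lies between two constant multiples of $n^{-\eta}$.

\begin{prop}\label{ident}
We have $\sum_{j\ge1}q_{n,n+j}\big(u_\eta(n+j)-u_\eta(n)\big)=-\kappa_n(\eta)u_\eta(n)$, where
\begin{equation}\label{kappa}
\kappa_n(\eta):=\frac{n\eta}2\Lambda(\{0\})+\int\frac{n\big(1-(1-r)^\eta\big)-\eta\big(1-(1-r)^n\big)}{n-\eta}\,\nu(dr).
\end{equation}
If $\eta>0$, then $\liminf_n\kappa_n(\eta)\ge\phi(\eta)$. Under \eqref{D}, if $\phi(\eta)>-\infty$, then
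\begin{equation}\label{kappadust}
\kappa_n(\eta)=\phi(\eta)-\eta\,\frac{\phi(n)-\phi(\eta)}{n-\eta}\underset{n\to\infty}{\longrightarrow}\phi(\eta),
\end{equation}
while $\kappa_n(\eta)=-\infty$ if $\phi(\eta)=-\infty$.
\end{prop}

\begin{proof}
All terms of the sum have the same sign, so we may work with $r$ fixed. The atom at $0$ produces jumps to $n+1$ at rate $\binom{n+1}2\Lambda(\{0\})$. Since $u_\eta(n+1)/u_\eta(n)=1-\eta/(n+1)$, it contributes the first term of \eqref{kappa}.

For $r\in(0,1)$, let $B$ be negative binomial, with $\PP(B=j)=\binom{n+j-1}jr^j(1-r)^n$. The rest of $q_{n,n+j}$ is $\int\PP(B=j+1)\nu(dr)$. So we have to compute $\E[u_\eta(n+(B-1)_+)]$. The binomial series gives
\[
\E\Big[\frac{\Gamma(n+B-\eta)}{\Gamma(n+B)}\Big]=\frac{(1-r)^n}{\Gamma(n)}\sum_{j\ge0}\frac{\Gamma(n+j-\eta)}{j!}r^j=(1-r)^\eta\,\frac{n}{n-\eta}\,u_\eta(n).
\]
On $\{B\ge1\}$, the variable in the expectation equals $u_\eta(n+(B-1)_+)$. On $\{B=0\}$, which has probability $(1-r)^n$, it exceeds $u_\eta(n)$ by $\eta u_\eta(n)/(n-\eta)$. Hence
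\[
\frac{\E[u_\eta(n+(B-1)_+)]}{u_\eta(n)}=\frac{n(1-r)^\eta-\eta(1-r)^n}{n-\eta},
\]
and \eqref{kappa} follows.

If $\eta>0$, the integrand in \eqref{kappa} is non-negative, because $u_\eta$ decreases, and it tends to $1-(1-r)^\eta$. Fatou's lemma gives the bound on the lower limit, also when \eqref{D} fails. Under \eqref{D} we split the integral and use $\phi(n)=o(n)$.
\end{proof}

When $\kappa_\cdot(\eta)$ is finite and $Z_0=n>\eta$, it follows that
\begin{equation}\label{mart}
M^\eta_t:=\frac{u_\eta(Z_t)}{u_\eta(n)}\exp\Big(\int_0^t\kappa_{Z_s}(\eta)\,ds\Big),
\end{equation}
stopped when $Z$ exceeds any given level, is a martingale.

\section{Long time behavior}\label{long}

\subsection{Bounds based on the fixation line}

We first estimate $z_n(t)$ for large $n$.

\begin{lemma}\label{rough}
Let $\eta>0$ and $\omega<\phi(\eta)$. For every large enough $n$ we have $z_n(t)\le Ce^{-\omega t}$.
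\end{lemma}

\begin{proof}
Take $n>\eta$ such that $\kappa_m(\eta)\ge\omega$ for all $m\ge n$. Stopping \eqref{mart} above level $L$ gives $\E_n[u_\eta(Z_t);Z_t\le L]\le u_\eta(n)e^{-\omega t}$. Let $L\to\infty$ and recall that $\infty^{-\eta}=0$.
\end{proof}

With dust, the loss in the exponent can be removed.

\begin{prop}\label{FK}
Assume \eqref{D}. Let $\eta>-\theta$, $\eta\ne0$, and $0<v_-<\phi'(\eta)<v_+$. For every large enough $n$ there are $c,C$ such that, for all $t\ge0$,
\[
c\,\min_{\pm}e^{\eta G_{v_\pm}(t)}\le e^{t\phi(\eta)}z_n(t)\le C\max_\pm e^{\eta G_{v_\pm}(t)}.
\]
\end{prop}

\begin{proof}
Let $\tilde g(y):=(\phi(e^y)-\phi(\eta))/(e^y-\eta)$ for $y\geq 0$, extended by continuity. By concavity of $\phi$, this function decreases to $0$. Moreover $\tilde g(y)-g(y)=O(e^{-y})$, so $\int_0^t\tilde g(vs)ds=G_v(t)+O(1)$. By \eqref{kappadust}, $\kappa_m(\eta)=\phi(\eta)-\eta\tilde g(\log m)$.

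\textit{Step 1: change of measure.} The process $M^\eta$ is a non-negative local martingale and $\kappa_\cdot(\eta)$ is bounded. Hence $u_\eta(Z_t)$ is integrable. As $s\mapsto u_\eta(Z_s)$ is monotone, $\sup_{s\le t}M^\eta_s$ is integrable, and $M^\eta$ is a true martingale. Fix $t$ and let $\tilde\PP:=M^\eta_t\cdot\PP_n$. Then
\begin{equation}\label{FKformula}
e^{t\phi(\eta)}\,\frac{\E_n[u_\eta(Z_t)]}{u_\eta(n)}=\tilde\E\big[e^{\eta A}\big],\qquad A:=\int_0^t\tilde g(\log Z_s)\,ds .
\end{equation}

\textit{Step 2: linear growth of $\log Z$.} Choose $\delta\in(0,|\eta|)$ such that $\eta-\delta>-\theta$ and
\[
\phi(\eta+\delta)-\phi(\eta)>v_-\delta,\qquad\phi(\eta)-\phi(\eta-\delta)<v_+\delta .
\]
Take $n>\eta+\delta$ so large that these two inequalities hold with $\kappa_m$ in place of $\phi$ for all $m\ge n$, and that $|\eta|\tilde g(\log n)/v_-\le\delta/2$. The ratios $M^{\eta\pm\delta}/M^\eta$ are $\tilde\PP$-martingales of mean one on $[0,t]$, and
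\[
M_s^{\eta+\delta}/M^\eta_s\ge c\,e^{\delta(v_-s-\log Z_s)},\qquad M_s^{\eta-\delta}/M^\eta_s\ge c\,e^{\delta(\log Z_s-v_+s)}.
\]
Let
\[
\xi:=\sup_{s\le t}\max\{v_-s-\log Z_s,\ \log Z_s-v_+s\}\ge0 .
\]
Doob's inequality gives $\tilde\PP(\xi>y)\le Ce^{-\delta y}$. So $\tilde\E[e^{\delta\xi/2}]\le C$ and, by Jensen's inequality, $\tilde\E[e^{-\delta\xi/2}]\ge c$, uniformly in $t$.

\textit{Step 3: conclusion.} We have $\max(\log n,v_-s-\xi)\le\log Z_s\le v_+s+\xi$ for $s\le t$. Since $\tilde g$ is positive and non-increasing,
\[
\int_0^t\tilde g(v_+s)ds-\int_0^{\xi/v_+}\tilde g(v_+s)ds\ \le\ A\ \le\ \int_0^t\tilde g(v_-s)ds+\frac{\xi}{v_-}\tilde g(\log n).
\]
As $\tilde g\to0$, and by the choice of $n$, each of the two terms containing $\xi$ is at most $C+\delta\xi/(2|\eta|)$. Thus
\[
\min_\pm\eta G_{v_\pm}(t)-C-\delta\xi/2\ \le\ \eta A\ \le\ \max_\pm\eta G_{v_\pm}(t)+C+\delta\xi/2 .
\]
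We insert this in \eqref{FKformula} and use Step 2.
\end{proof}

The rates $\lambda_k$ appear when we come back to small starting points.

\begin{prop}\label{upper}
Let $k\ge2$ and $\eta>0$, and let $\iota$ be as in Theorem \ref{sharp}.
\begin{enumerate}[(i)]
\item If $\phi(\eta)>\lambda_k$, then $\E[R_k(t)^\eta]=O(e^{-\lambda_kt})$ and $\E[R_{k+1}(t)^\eta]=o(e^{-\lambda_kt})$.
\item If $\phi(\eta)\le\lambda_k$ and $0<v_-<\phi'(\eta)$, then
\[
\E[R_k(t)^\eta]\le C(1+t)^\iota e^{-t\phi(\eta)+\eta G_{v_-}(t)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Decomposing at the first jump of $Z$, and using that $z_m$ decreases with $m$, we get
\[
z_{n-1}(t)\le e^{-\lambda_nt}+\lambda_n\int_0^te^{-\lambda_ns}z_n(t-s)\,ds .
\]
So if $z_n(t)\le C\ell(t)e^{-\omega t}$ for some non-decreasing function $\ell\ge1$, then
\begin{equation}\label{descent}
z_{n-1}(t)\le C\ell(t)\,(1+t\1_{\omega=\lambda_n})\,e^{-(\omega\wedge\lambda_n)t}.
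\end{equation}
For (i), start from Lemma \ref{rough} with $\lambda_k<\omega<\phi(\eta)\wedge\lambda_{k+1}$ and $\ell=1$. Iterating \eqref{descent} gives $z_k(t)\le Ce^{-\omega t}$ and then $z_{k-1}(t)\le Ce^{-\lambda_kt}$. For (ii), start from Proposition \ref{FK} with $\omega=\phi(\eta)$ and $\ell=e^{\eta G_{v_-}}$, and iterate down to $z_{k-1}$. In both cases Lemma \ref{compare} concludes.
\end{proof}

\subsection{Bounds based on coagulation}

For fixed $\eta>0$ we write $w_k(t):=\E[W_k(t)^\eta]$. The next lemma rests on two mechanisms already used for lower bounds in \cite{V1}: the $k$ largest blocks may avoid each other, and the dust produces new blocks. Here we keep the resulting inequalities exact.

\begin{lemma}\label{mono}
Let $k\ge2$, $\eta>0$, $y>0$ and $s,t\ge0$. Then
\begin{align}
\PP(W_k(s+t)\ge y)&\ge e^{-\lambda_kt}\,\PP(W_k(s)\ge y),\label{m1}\\
w_k(s+1)&\ge e^{-\lambda_k}w_k(s)+c\,w_{k+1}(s).\label{m2}
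\end{align}
Under \eqref{D}, if $X$ is $W_k$ or $R_k$, there is a copy $X'$ of $X$, independent of $\F_s$, such that
\begin{equation}\label{m3}
X(s+t)\ge e^{-S_s}X'(t).
\end{equation}
Moreover, under \eqref{D},
\begin{equation}\label{m4}
w_k(s+t)\ge e^{-\lambda_kt}w_k(s)+e^{-s\phi(\eta)}w_k(t)-e^{-s\phi(\eta)-\lambda_kt}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the event that $W_k(s)>0$ and that the $k$ largest blocks of $\Pi_s$ lie in distinct blocks of $\Pi_{s+t}$. By (C), $\PP(E\mid\F_s)=e^{-\lambda_kt}\1_{W_k(s)>0}$. On $E$ we have $W_k(s+t)\ge W_k(s)$. This gives \eqref{m1}.

Take $t=1$ and suppose that $W_{k+1}(s)>0$. With a fixed positive conditional probability, the first two of the $k+1$ largest blocks merge and no other merger occurs among them. This event is disjoint from $E$, and on it $W_k(s+1)\ge W_{k+1}(s)$. This gives \eqref{m2}.

Now apply (C) to the singletons of $\Pi_s$, in increasing order. They have frequency $e^{-S_s}$. So a block of $\Pi'_t$ of mass $w$ corresponds to a set of frequency $e^{-S_s}w$ inside a block of $\Pi_{s+t}$, and distinct blocks of $\Pi'_t$ correspond to distinct blocks of $\Pi_{s+t}$. This gives \eqref{m3} for $W_k$. It also gives it for $R_k$, since removing $k-1$ blocks of $\Pi_{s+t}$ removes at most $k-1$ blocks of $\Pi'_t$.

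Finally, using \eqref{m3} outside $E$ and $W'_k\le1$,
\[
W_k(s+t)^\eta\ge\1_EW_k(s)^\eta+e^{-\eta S_s}W'_k(t)^\eta-\1_Ee^{-\eta S_s}.
\]
Taking expectations gives \eqref{m4}.
\end{proof}

By \eqref{m1}, $e^{\lambda_kt}w_k(t)$ is non-decreasing. By \eqref{m3}, under \eqref{D} and if $\phi(\eta)>-\infty$,
\begin{equation}\label{monotone}
t\mapsto e^{t\phi(\eta)}\E[X(t)^\eta]\quad\text{is}\quad
\begin{cases}\text{non-decreasing}&\text{if }\eta>0,\\ \text{non-increasing}&\text{if }\eta<0.\end{cases}
\end{equation}

The next lemma transfers lower bounds from $R_k$ to $W_k$.

\begin{lemma}\label{RtoW}
Assume \eqref{D}. For $k\ge2$ and $\eta>0$ we have $w_k(s+1)\ge c\,\E[R_k(s)^\eta]$.
\end{lemma}

\begin{proof}
Write $R_k(s)=e^{-S_s}+\Sigma$, where $\Sigma:=\sum_{j\ge k}W_j(s)$. By \eqref{m3}, $w_k(s+1)\ge w_k(1)\E[e^{-\eta S_s}]$. It remains to show that $w_k(s+1)\ge c\,\E[\Sigma^\eta]$.

If $\Sigma>0$, there are $k$ disjoint finite groups of blocks of $\Pi_s$, each of total mass at least $\Sigma/3k$. Indeed, if $W_k(s)\ge\Sigma/3k$, take the $k$ largest blocks. Otherwise, collect the blocks of rank at least $k$ greedily into groups of mass in $[\Sigma/3k,2\Sigma/3k)$.

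Fix $\delta>0$ with $\PP(W_k(1)\ge\delta)>0$. Apply (C) to the blocks in these groups and (P) to $\Pi'_1$. Condition on $\F_s$ and on masses of $\Pi'_1$ such that $W'_k(1)\ge\delta$. For $j\le k$, the fraction of the mass of group $j$ that receives colour $j$ has mean at least $\delta$. So it is at least $\delta/2$ with probability at least $\delta/2$, independently for different $j$. Therefore
\[
\PP\big(W_k(s+1)\ge\delta\Sigma/6k\ \big|\ \F_s\big)\ge(\delta/2)^k\,\PP(W_k(1)\ge\delta).\qedhere
\]
\end{proof}

Combining Lemmas \ref{RtoW} and \ref{compare} with Proposition \ref{FK}, and using that $g$ is bounded, we obtain under \eqref{D}, for $\eta>0$, $j\ge2$ and $v_+>\phi'(\eta)$,
\begin{equation}\label{lower}
w_j(t)\ge c\,e^{-t\phi(\eta)+\eta G_{v_+}(t)},\qquad t\ge1 .
\end{equation}

\subsection{Conclusion: proof of the main results}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $f(t):=e^{\lambda_kt}w_k(t)$. Since $R_k=W_k+R_{k+1}$, for every $\epsilon>0$ we have
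\begin{equation}\label{RW}
W_k^\eta\le R_k^\eta\le(1+\epsilon)W_k^\eta+C_\epsilon R_{k+1}^\eta .
\end{equation}

(i) The function $f$ is non-decreasing, positive for $t>0$, and bounded by Proposition \ref{upper}(i). So it has a limit in $(0,\infty)$. By \eqref{RW} and Proposition \ref{upper}(i), $e^{\lambda_kt}\E[R_k(t)^\eta]$ has the same limit.

Before proving (ii) and (iii), we record a lower bound in the critical case $\phi(\eta)=\lambda_k$. By \eqref{m2} and \eqref{lower}, $f(s+1)\ge f(s)+ce^{\eta G_{v_+}(s)}$ for $s\ge1$. Fix $\epsilon\in(0,1)$. Summing over the last $\lfloor\epsilon t\rfloor$ unit steps before $t$, and using the concavity of $G_{v_+}$, we get for large $t$
\begin{equation}\label{critlower}
f(t)\ge c\,\lfloor\epsilon t\rfloor\,e^{(1-\epsilon)\eta G_{v_+}(t)}.
\end{equation}

(ii) Here the functions $G_v$ are bounded. If $\phi(\eta)<\lambda_k$, then $e^{t\phi(\eta)}\E[X(t)^\eta]$ is positive for $t>0$, non-decreasing by \eqref{monotone}, and bounded by Proposition \ref{upper}(ii). This proves the claim.

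If $\phi(\eta)=\lambda_k$, then \eqref{m4} reads $f(s+t)\ge f(s)+f(t)-1$. So $f-1$ is superadditive and bounded below. By Fekete's lemma, $f(t)/t$ converges to $\sup_{s>0}(f(s)-1)/s$. The limit is finite by Proposition \ref{upper}(ii) and positive by \eqref{critlower}. Since $\phi(\eta)<\lambda_{k+1}$, we also have $\E[R_{k+1}(t)^\eta]=O(e^{-\lambda_kt})$. So \eqref{RW} gives the same equivalent for $R_k$.

(iii) Let $v:=\phi'(\eta)$ and $v_-<v<v_+$. From $G_{v}(t)=v^{-1}\int_0^{vt}g$ we get
\[
G_{v_-}\le(v/v_-)G_v,\qquad G_{v_+}\ge(v/v_+)G_v .
\]
The upper bound follows from Proposition \ref{upper}(ii). The lower bound follows from \eqref{lower} if $\iota=0$ and from \eqref{critlower} if $\iota=1$. As $G_v(t)\to\infty$, multiplicative constants are absorbed in the error term, and we let $v_\pm\to v$ and $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate} and of Theorem \ref{neg}(iii)]
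For $\eta>0$, Theorem \ref{rate} follows from Theorem \ref{sharp}, since $G_v(t)=o(t)$. Let $\eta<0$. Then $\phi(\eta)\wedge\lambda_k=\phi(\eta)$ and $W_k^\eta\ge R_k^\eta$.

Suppose that \eqref{D} fails. For $\epsilon>0$, Jensen's inequality and Theorem \ref{sharp}(i) give
\[
\E[R_k(t)^\eta]\ge\E[R_k(t)^\epsilon]^{\eta/\epsilon}\ge c\,e^{t\lambda_k|\eta|/\epsilon}.
\]
Letting $\epsilon\to0$ shows that the limit is $+\infty$, as claimed.

Now assume \eqref{D}. If $\phi(\eta)=-\infty$, then $\kappa_{k-1}(\eta)=-\infty$. So the position of $Z$ after its first jump from $k-1$ has an infinite moment of order $|\eta|$. Hence $z_{k-1}(t)=\infty$ for $t>0$, and $\E[R_k(t)^\eta]=\infty$ by Lemma \ref{compare}.

If $\phi(\eta)>-\infty$, the upper bounds follow from \eqref{monotone} and $R_k(0)=1$. If moreover $\eta>-\theta$, then Lemma \ref{compare}, the Markov property and Proposition \ref{FK} give, for a large $n$ and $t\ge1$,
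\[
\E[R_k(t)^\eta]\ge c\,\PP_{k-1}(Z_1\ge n)\,z_n(t-1)\ge c\,e^{-t\phi(\eta)+\eta G_{v_-}(t)}.
\]
This is the required lower bound. Under \eqref{L} it shows that the non-increasing function in \eqref{monotone} has a positive limit, which proves Theorem \ref{neg}(iii). Finally, the lower bound for $\eta=-\theta$ follows by letting $\eta\downarrow-\theta$. Indeed the moments are monotone in $\eta$, and $\phi$ is right-continuous at $-\theta$ by monotone convergence.
\end{proof}

For the large deviations we use Theorem \ref{neg}(i) and the following estimate. Both are proved in Section \ref{tail}, without using Theorem \ref{ldp}.

\begin{prop}\label{lastminute}
Under the assumptions of Theorem \ref{ldp}(iii), for $x>x_*$,
\[
\liminf_{t\to\infty}\frac1t\log\PP\big(W_2(t)\le e^{-xt}\big)\ge-\J(x_*)-\theta_*(x-x_*).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{ldp}]
Let $Y_t:=-\log(X(t))/t$, where $X$ is $W_k$ or $R_k$.

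\textit{Step 1: upper bounds.} For $x\le\mu$, the supremum defining $\J_k(x)$ may be restricted to $\eta\ge0$. So Markov's inequality and Theorem \ref{rate} give
\[
\limsup_{t\to\infty}t^{-1}\log\PP(Y_t\le x)\le-\J_k(x).
\]
For $x\ge\mu$ we use the moments of order $-p$. We may take $p<\theta$ if $X=R_k$. In cases (ii) and (iii) we may take $p<\Theta(\alpha)$ if $X=W_k$, by Theorem \ref{neg}(i). Optimizing $px+\phi(-p)$ over these ranges bounds $\limsup t^{-1}\log\PP(Y_t\ge x)$ by $-\J_k(x)$, or by $-\I_k(x)$ in case (iii).

The rate functions are non-increasing to the left of $\mu$ and non-decreasing to its right. They vanish at $\mu$, or tend to $0$ at infinity if $\mu=\infty$. Hence these tail bounds imply the stated bounds for closed sets.

\textit{Step 2: a lower bound by $-\J$.} We show that, for $x>0$ and $\epsilon>0$,
\begin{equation}\label{local}
\liminf_{t\to\infty}t^{-1}\log\PP(|Y_t-x|<\epsilon)\ge-\J(x).
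\end{equation}
We truncate and tilt, as in the classical proof of Cram\'er's theorem \cite[Thm.~2.2.3]{DZ}. Take $\rho<1$ with $\nu((0,\rho])>0$. The derivative $\psi_\rho'$ maps $\R$ onto $(0,\infty)$, so there is $\eta$ with $\psi_\rho'(\eta)=x$. Let $\hat\PP$ be the law given by \eqref{tilt}. Under $\hat\PP$ the following hold.
\begin{itemize}
\item $S_t/t\to x$ in probability.
\item $\hat\PP(R_k(t)\ge e^{-(x-\epsilon)t})\to0$, by Markov's inequality and Theorem \ref{rate} with a small positive exponent.
\item $\hat\PP(W_k(t)\ge ce^{-S_t})\ge c$ for $t\ge1$, by \eqref{m3} applied at time $t-1$.
\end{itemize}
Since $W_k\le R_k$, the event that both $S_t/t$ and $Y_t$ are within $\epsilon$ of $x$ has $\hat\PP$-probability at least $c/2$ for large $t$. Undoing the change of measure, the left-hand side of \eqref{local} is at least $-(\psi_\rho(\eta)-\eta x)-|\eta|\epsilon$. That left-hand side is monotone in $\epsilon$, so it is at least
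\[
-(\psi_\rho(\eta)-\eta x)=-\max_{\zeta\in\R}\{\psi_\rho(\zeta)-\zeta x\}.
\]
As $\rho\uparrow1$, $\psi_\rho$ decreases pointwise to $\phi$. For $\delta>0$, the sets $\{\zeta:\psi_\rho(\zeta)-\zeta x\ge\J(x)+\delta\}$ are compact and nested, with empty intersection. So they are empty for $\rho$ close to $1$, which proves \eqref{local}.

\textit{Step 3: the affine pieces.} Let $0<x<x_k$. We use the two-stage strategy of \cite{V1}. With $s:=xt/x_k$, \eqref{m1} gives
\[
\PP(Y_t<x+\epsilon)\ge e^{-\lambda_k(t-s)}\,\PP\big(W_k(s)\ge e^{-(x+\epsilon/2)t}\big).
\]
By \eqref{local} at $x_k$, the lower exponential rate of the right-hand side is at least
\[
-\lambda_k(1-x/x_k)-(x/x_k)\J(x_k)=-\J_k(x).
\]
By Step 1, $\PP(Y_t\le x-\epsilon)$ is exponentially smaller, because $\J_k(x-\epsilon)>\J_k(x)$. So \eqref{local} holds with $\J_k$ in place of $\J$. The point $x=0$ is covered by the right-continuity of $\J_k$. This proves (i) and (ii).

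In case (iii), let $x>x_*$. Since $W_k\le W_2$, Proposition \ref{lastminute} gives $\PP(Y_t\ge x)\ge e^{-t\I_k(x)-o(t)}$. By Step 1, $\PP(Y_t\ge x+\epsilon)$ is exponentially smaller, because $\theta_*>0$. This gives the lower bound at $x$ and completes the proof.
\end{proof}

\section{The lower tail of $W_k(t)$}\label{tail}

In this section we assume \eqref{D} and use the Poisson construction.

\subsection{Finite negative moments: proof of Theorem \ref{neg}(i)}

Fix $t>0$. Choose $\alpha\in(0,\underline\alpha)$ and $p'$ such that $p<p'<\Theta(\alpha)$, and put $q:=p'/\alpha$. Then
\begin{equation}\label{qcond}
q\alpha<\theta\quad\text{and}\quad q-1+\alpha<\theta .
\end{equation}
There is also $x_0>0$ such that $\nu([x,1/2])\ge x^{-\alpha}$ for $x\le x_0$.

\textit{Step 1: surviving blocks.} Say that an atom $(s,r)$ with $s\le t$ \emph{survives} if the least element of the block formed at time $s$ is not marked during $(s,t]$. Surviving atoms give distinct blocks of $\Pi_t$, of masses at least $m_s$.

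Condition on $N$ and take atoms at times $s_1<\dots<s_j$. As long as their blocks have not been hit, they have distinct least elements. So, with $s_{j+1}:=t$, they all survive with probability
\[
\prod_{i=1}^je^{-i(S_{s_{i+1}}-S_{s_i})}=\prod_{i=1}^je^{S_{s_i}-S_t}.
\]
The survival events are thus conditionally independent. Let $K$ be the number of surviving atoms with $m_s\ge\epsilon$. Then
\begin{equation}\label{chernoff}
\PP(W_k(t)<\epsilon\mid N)\le2^k\,\E[2^{-K}\mid N]\le2^ke^{-A/2},\qquad A:=\sum_{s\le t}\1_{m_s\ge\epsilon}\,e^{S_s-S_t}.
\end{equation}

\textit{Step 2: integrating out the small atoms.} Write $S=S^-+S^+$, where $S^+$ comes from the atoms with $r>1/2$. Fix a small $\delta>0$. On $\{e^{S^-_t}\le\epsilon^{-\delta}\}$ we have
\[
A\ge A':=\sum_{(s,r)\in N,\ s\le t,\ r\le1/2}\epsilon^\delta e^{S^+_s-S^+_t}\,\1\{r\ge\epsilon^{1-\delta}e^{S^+_s}\}.
\]
Given $S^+$, this is a Poisson sum with terms in $[0,1]$, and $1-e^{-y/2}\ge y/4$ on $[0,1]$. So, on $\{\epsilon^{1-\delta}e^{S_t^+}\le x_0\}$, the exponential formula gives
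\[
\E[e^{-A'/2}\mid S^+]\le\exp\Big(-\frac{\epsilon^{-\alpha'}}{4V}\Big)\le C\epsilon^{\alpha'q}V^q,
\]
where
\[
\alpha':=\alpha(1-\delta)-\delta,\qquad V:=e^{S_t^+}\Big/\int_0^te^{(1-\alpha)S^+_s}ds .
\]
The variable $S^-_t$ has all exponential moments, and $\E[e^{p'S^+_t}]<\infty$. With \eqref{chernoff} and Markov's inequality we obtain
\begin{equation}\label{smallball}
\PP(W_k(t)<\epsilon)\le C\big(\epsilon^{p'}+\epsilon^{(1-\delta)p'}+\epsilon^{\alpha'q}\,\E[V^q]\big).
\end{equation}
For small $\delta$ the three exponents exceed $p$. It remains to check that $\E[V^q]<\infty$.

\textit{Step 3: the moment of $V$.} Let $\sigma$ be the time elapsed at $t$ since the last jump of $S^+$, with $\sigma:=t$ if there is none. Then $V\le e^{\alpha S^+_t}/\sigma$ and $V\le e^{S_t^+}/t$. For $0<q_1<q\wedge1$, it follows that
\[
V^q\le t^{q_1-q}\,\sigma^{-q_1}e^{q_2S_t^+},\qquad q_2:=q-(1-\alpha)q_1 .
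\]
As $q_1\uparrow q\wedge1$, $q_2$ tends to $\max(q\alpha,q-1+\alpha)$. By \eqref{qcond} we may choose $q_1$ so that $q_2<\theta$. Under the law with density proportional to $e^{q_2S^+_t}$, the process $S^+$ is still compound Poisson. So $\sigma$ is the minimum of $t$ and an exponential variable, and $\sigma^{-q_1}$ is integrable because $q_1<1$. \qed

\subsection{A last large merger: proof of Theorem \ref{neg}(ii)}

Let $\beta\in(0,1)$ be such that $c_\beta:=\int r^\beta\nu(dr)<\infty$. This holds if $\overline\alpha<\beta<1$. Let $\mathcal B_t$ be the block of $\Pi_t$ that contains $1$, and put
\[
U_t:=\sum_{s\le t}m_s^\beta\,\1\{\mathcal P_s\not\subset\mathcal B_t\},\qquad\overline U_t:=U_t+e^{-\beta S_t}.
\]
One of the two largest blocks does not contain $1$, and $x\mapsto x^\beta$ is subadditive. Hence $W_2(t)^\beta\le U_t$.

For $t_0<t$, let $F$ be the event that the interval $(t_0,t]$ carries exactly one atom $(s,r)$ with $r>1/2$, and that this atom marks the integer $1$. Independently of $\F_{t_0}$, the law of $(s,r)$ on $F$ is
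\begin{equation}\label{lawF}
e^{-(t-t_0)\nu((1/2,1))}\,r\,ds\,\nu(dr)\quad\text{on }(t_0,t]\times(1/2,1).
\end{equation}

\begin{lemma}\label{sweep}
There is $C$, depending on $t_0$ and $t$ only through $t-t_0$, such that on $F$,
\[
\E\big[W_2(t)^\beta\ \big|\ \F_{t_0},F,(s,r)\big]\le C\,\overline U_{t_0}\,\big((1-r)+(t-s)(1-r)^\beta\big).
\]
\end{lemma}

\begin{proof}
Under the conditioning, the other atoms $(s',r')$ in $(t_0,t]$ form a Poisson measure with intensity $ds'\otimes\nu(dr')\1_{r'\le1/2}$. The conditional mean of $U_{s-}$ is therefore at most $U_{t_0}+c_\beta(t-t_0)e^{-\beta S_{t_0}}$.

At time $s$, a piece lying outside $\mathcal B_{s-}$ stays outside with probability $1-r$, and the new piece $\mathcal P_s$ joins $\mathcal B_s$. The pieces created after $s$ satisfy $m_{s'}\le r'(1-r)e^{-S_{t_0}}$. Their contribution to $U_t$ has conditional mean at most $c_\beta(t-s)(1-r)^\beta e^{-\beta S_{t_0}}$. Adding the two contributions gives the lemma.
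\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(ii)]
If $p>\theta$, the proof of Theorem \ref{rate} shows that already $\E[R_k(t)^{-p}]=\infty$. Otherwise $\overline\alpha(\theta+1-\overline\alpha)<p\le\theta$, which forces $\overline\alpha<1$. Choose $\beta\in(\overline\alpha,1)$ with $\beta(\theta+1-\beta)<p$.

Apply Lemma \ref{sweep} with $t_0=0$. If $t-s\le(1-r)^{1-\beta}$, the conditional mean of $W_2(t)^\beta$ is at most $C(1-r)$. By Jensen's inequality, the conditional mean of $W_2(t)^{-p}$ is then at least $c(1-r)^{-p/\beta}$. Integrating with respect to \eqref{lawF} gives
\[
\E[W_k(t)^{-p}]\ge\E[W_2(t)^{-p}]\ge c\int_{(1/2,1)}(1-r)^{1-\beta-p/\beta}\,\nu(dr),
\]
where $c$ may depend on $t$. The integral diverges because $p/\beta-1+\beta>\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{lastminute}}

We first show that $\overline U_t$ decays at the same rate as $e^{-\beta S_t}$.

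\begin{lemma}\label{Udecay}
If $\beta\in(0,1)$, $c_\beta<\infty$ and $y<\mu$, then $\PP(\overline U_t>e^{-\beta yt})\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ so small that $\beta\gamma y<\phi(\beta\gamma)<\lambda_2$. Let $t_i:=i\wedge t$. For $1\le i\le\lceil t\rceil$, let $U^{(i)}$ be the part of $U_t$ coming from the times $s\in(t_{i-1},t_i]$.

Apply (C) to all the blocks of $\Pi_{t_i}$, ordered by least elements. Let $1-Q$ be the mass of the block of $\Pi'_{t-t_i}$ that contains $1$. By exchangeability, given $\F_{t_i}$ and $Q$, each block of $\Pi_{t_i}$ other than $\mathcal B_{t_i}$ lies outside $\mathcal B_t$ with probability $Q$. Hence
\[
\E[U^{(i)}\mid\F_{t_i},Q]\le Q\,e^{-\beta S_{t_{i-1}}}\sum_{(s,r)\in N,\ t_{i-1}<s\le t_i}r^\beta .
\]
The three factors are independent. By Jensen's inequality,
\[
\E[(U^{(i)})^\gamma]\le c_\beta^\gamma\,e^{-t_{i-1}\phi(\beta\gamma)}\,\E[Q^\gamma].
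\]
By (P), $Q$ equals $R'_2(t-t_i)$ except with conditional probability at most $R'_2(t-t_i)$. Since $\phi(\beta\gamma)<\phi(\gamma)\wedge\lambda_2$, Theorem \ref{rate} gives
\[
\E[Q^\gamma]\le2\,\E[R_2(t-t_i)^\gamma]\le Ce^{-(t-t_i)\phi(\beta\gamma)}.
\]
Summing over $i$, and using the subadditivity of $x\mapsto x^\gamma$, we get $\E[\overline U_t^{\,\gamma}]\le C(1+t)e^{-t\phi(\beta\gamma)}$. Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lastminute}]
Since $\theta_*<\theta$, we have $\alpha<1$ and $\theta_*=\alpha(\theta+1-\alpha)$. Fix $\beta\in(\alpha,1)$ and $\epsilon>0$.

Consider the law \eqref{tilt} with $\rho=1$ and $\eta=-\theta_*$. Under it, $c_\beta$ is still finite and $S_t/t\to x_*$. By Lemma \ref{Udecay}, the event
\[
E_t:=\{\overline U_{t-1}\le e^{-\beta(x_*-\epsilon)(t-1)}\}
\]
has probability tending to $1$ under this law. Undoing the change of measure, and using $\J(x_*)=\phi(-\theta_*)+\theta_*x_*$, we find
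\[
\PP(E_t)\ge e^{-t\J(x_*)-o(t)}.
\]

Let $h:=e^{-\beta(x-x_*+2\epsilon)t}$ and $t_0:=t-1$. Let $F'$ be the part of $F$ on which $1-r<h$ and $t-s\le h^{1-\beta}$. This event is independent of $\F_{t-1}$. By \eqref{lawF} and the assumption on $\Lambda$ near $1$,
\[
\PP(F')\ge c\,h^{1-\beta}\nu((1-h,1))=h^{\theta+1-\beta+o(1)}.
\]
On $E_t\cap F'$, Lemma \ref{sweep} and Markov's inequality show that, with conditional probability at least $1/2$,
\[
W_2(t)^\beta\le Ch\,\overline U_{t-1}\le Ce^{-\beta(x+\epsilon)t}.
\]
For large $t$ this implies $W_2(t)\le e^{-xt}$. Therefore
\[
\liminf_{t\to\infty}\frac1t\log\PP(W_2(t)\le e^{-xt})\ge-\J(x_*)-\beta(\theta+1-\beta)(x-x_*+2\epsilon).
\]
We let $\epsilon\downarrow0$ and $\beta\downarrow\alpha$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{dual}}\label{app}

The result is in \cite[Sec.~2]{Hen} when $\Lambda(\{0\})=0$, and in \cite{GM} in general. We include a short argument for completeness.

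With $B$ as in the proof of Proposition \ref{ident}, $\PP(B\ge2)=1-(1-r)^n(1+nr)$. This is the probability that a binomial variable with parameters $(n+1,r)$ is at least $2$. Adding the contribution of the atom at $0$, we get $\sum_jq_{n,n+j}=\lambda_{n+1}$.

Apply (C) to the blocks of $\Pi_s$, ordered by least elements. The number of blocks of $\Pi^n_{s+t}$ is the number of blocks of $\Pi'_t$ restricted to $\{1,\dots,\#\Pi^n_s\}$. Hence $T_m(s+t)=T_{T'_m(t)}(s)$, with the convention $T_\infty=\infty$. So the matrices $p_t(m,n):=\PP(T_m(t)=n)$, $m,n\in\mathbb N$, form an upper triangular semigroup.

Clearly $p_t(m,m)=e^{-\lambda_{m+1}t}$. For $j\ge1$, the event $\{T_m(t)=m+j\}$ says that $\Pi^{m+j}_t$ has $m$ blocks and $\Pi_t^{m+j+1}$ has $m+1$ blocks. To first order in $t$, this requires a single merger of $j+1$ of the first $m+j$ integers that does not involve $m+j+1$. Thus
\[
p_t(m,m+j)=\binom{m+j}{j+1}\lambda_{m+j+1,j+1}\,t+O(t^2)=q_{m,m+j}\,t+O(t^2).
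\]
Restricted to $\{1,\dots,L\}$, an upper triangular semigroup is a semigroup of finite matrices, so it is determined by its derivative at $0$. Therefore $p_t(m,n)=\PP_m(Z_t=n)$ for all $m,n\in\mathbb N$, and the remaining mass is at $\infty$ on both sides. \qed

\end{document}
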